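# Unconditional Polynomial Lower Bounds for Families of Weighted Dynamic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic algorithm for a weighted graph problem keeps track of the optimum while edge weights change. The known polynomial lower bounds for general algorithms of this kind rest on conjectures, several of which have recently been refuted. We prove polynomial lower bounds that use no conjecture. They hold on the real RAM, the standard model for real weights. They allow multiplication, rounding, randomization, amortization and unlimited preprocessing, and a query only has to compare the optimum with a given number.

On $m$-edge graphs of maximum degree 3, *maximum-weight matching* and *densest subgraph* need $\tilde\Omega(\sqrt m)$ time per operation, and *$(s,t)$-distance* needs $\tilde\Omega(m^{1/3})$. For all three problems, subpolynomial update time forces query time $m^{1-o(1)}$. For distances, this matches running Dijkstra's algorithm at every query. The bounds extend to expanders and power-law graphs. For distances we also classify all graph families: up to a logarithmic factor, the best time per operation on any given graph is polynomially related to its treewidth.

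## 1 Introduction

A dynamic graph algorithm processes updates to a graph, interleaved with queries about its current state. For a minimum spanning forest, polylogarithmic time per operation suffices [HLT01]. Nothing comparable is known for exact distances, matchings or densest subgraphs. Henzinger, Paz and Sricharan [HPS22] asked whether these three problems become easy on the graph families that occur in applications. Assuming the OMv conjecture [HKNS15], they proved polynomial lower bounds on constant-degree graphs, expanders and power-law graphs. This leaves two questions: whether such hardness can be proved outright, and exactly which families are hard.

**Conditional lower bounds.** The first question has become pressing. The classical lower bounds for dynamic weighted matching and weighted distances assumed the APSP conjecture [AV14]. That conjecture is false, as is the 3SUM conjecture [AV26], and refutations of SETH have been announced (see [Ko26a]). These results do not refute OMv, but they show the risk of relying on a conjecture.

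**Unconditional lower bounds.** In the cell-probe model, the best known bound for these problems is $\Omega((\log N/\log\log N)^2)$ on $N$-node graphs [Ko26a]; see [Ko26b] for amortized bounds. Polynomial bounds are known under restrictions on the algorithm, such as non-adaptivity [BL15]. They are also known for maintaining algebraic functions such as matrix products [FHM01].

**Real weights.** Many algorithms for weighted graphs treat weights as real numbers, and their running times do not depend on the precision. Examples are Dijkstra's algorithm, the Hungarian method and the dynamic algorithm of Demetrescu and Italiano [DI04]. Their model is the real RAM, or its restriction to additions and comparisons. In this model we answer the first question for all three problems, and the second for distances.

### 1.1 Our Results

The graph is fixed, and an update changes the weight of one edge. A query gives a number $\tau$ and asks whether the optimum is at most $\tau$. Our lower bounds therefore also apply to algorithms that report the optimum, and to algorithms that support insertions and deletions of weighted edges. We write $u$ and $q$ for the amortized update and query times. Table 1 lists the bounds.

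1. *Main results.* On graphs of maximum degree 3, maximum-weight bipartite matching and densest subgraph require $\max(u,q)=\Omega(\sqrt m/\log m)$. For $(s,t)$-distance we get $\max(u,q)=\Omega(m^{1/3}/\log^4m)$. To our knowledge, these are the first unconditional polynomial lower bounds for these problems that hold for arbitrary real RAM algorithms.

2. *Update–query trade-off.* For each problem, polylogarithmic update time forces query time $m/\operatorname{polylog}m$. For distances this is optimal up to polylogarithmic factors, since Dijkstra's algorithm gives $u=O(1)$ and $q=O(m\log m)$.

3. *Expanders and power-law graphs.* The same bounds hold on these families. For distances they hold, up to logarithmic factors, on *every* graph of constant degree and constant expansion.

4. *Classification.* On every graph of treewidth $w$, maintaining the $(s,t)$-distance takes time $\Omega(w^{1/55})$ per operation, and $O(w^3\log N)$ suffices. Thus a family admits polylogarithmic time if and only if its treewidth is polylogarithmic. The same holds with "subpolynomial" in both places.

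5. *Integer weights.* For algorithms that report the optimum and do not use rounding, all bounds already hold for integer weights of $O(m)$ bits.

| Problem | Class | Section | Lower bound |
|---|---|---|---|
| Maximum-weight matching | degree $\le3$; expanders; power-law | 4 | $uq=\Omega(m/\log^2m)$ if $u\le c\sqrt m/\log m$ |
| $(s,t)$-distance | degree $\le 3$; power-law | 5.1, 5.3 | $u^2q=\Omega(m/\log^8m)$ if $u\le cm^{1/3}/\log^4m$ |
| | every constant-degree expander | 5.3 | the same with $m=\Theta(N/\log N)$ |
| | planar | 5.2 | $u+q=\Omega(N^{1/6}/\log N)$ |
| | every graph of treewidth $w$ | 5.3 | $u+q=\Omega(w^{1/55})$ |
| Densest subgraph | degree $\le3$; expanders; power-law | 6 | $uq=\Omega(m/\log^2m)$ if $u\le c\sqrt m/\log m$ |

*Table 1: Our unconditional bounds on the real RAM. Here $c>0$ is a small constant.*

The proofs need weights of high precision. They give no polynomial bound for unweighted graphs or for $O(\log N)$-bit weights, and Pătraşcu's cell-probe conjecture [Pat10] remains open. We do not claim that the exponents for $\max(u,q)$ are optimal.

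### 1.2 Our Techniques

In all three problems the optimum is a piecewise linear function of the weights. Its gradient is, up to scaling, the incidence vector of the optimal solution. We mark $n$ edges and build a graph in which a few updates move the optimal solution to a prescribed subset of them. A sequence of $k$ queries then has as its gradients the rows of a prescribed $0/1$ matrix $A$.

Differentiating a run of the algorithm gives a linear circuit with one gate per arithmetic step. Branching, table lookups and rounding contribute nothing to the derivative. Most matrices have no small linear circuit, so the run must be long. Linearization goes back to Strassen [Str73], and counting arguments for linear forms are classical [Sav74]. We count with the method of Rónyai, Babai and Ganapathy [RBG01].

A query returns only one bit, so there is no output to differentiate. We therefore make every threshold equal to the optimum. To distinguish this tie from a slightly smaller threshold, the algorithm must compute a value that lies on a discontinuity of its tests. This value may have a multiple root there. We recover the row of $A$ approximately by moving off the root, an idea used by Bürgisser for factors of polynomials [Bür04].

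For matching, a conservation law lets one update change the optimal solution in $n$ gadgets at once. For densest subgraph, the optimal set is the set of vertices reachable from a chosen vertex in an auxiliary digraph.

Distances are harder, because unique shortest paths in a fixed graph cannot meet, separate and meet again. As in [CE06, AD16], we use convex weights that make straight lines shortest. We then fold steep lines into a narrow strip, using shifts that are set by updates. Arranging the shifts like a binary counter makes them cheap to maintain. For the classification we give a separate planar construction and apply the grid minor theorem.

**Organisation.** Section 2 defines the model, and Section 3 proves the general lower bound. Sections 4, 5 and 6 treat matching, distances and densest subgraph. The appendices cover related work and integer weights.

## 2 Preliminaries

Graphs are undirected and simple, with $N$ vertices, $m$ edges and nonnegative weights. A graph is *subcubic* if its maximum degree is at most 3. Logarithms are to base 2.

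The *expansion* of a graph is the minimum of $|E(S,\bar S)|/|S|$ over all $S$ with $0<|S|\le N/2$. A *power-law graph* with exponent $\beta>2$ has, for some $\alpha$, exactly $\lfloor e^\alpha/d^\beta\rfloor$ vertices of each degree $d\ge1$. We allow one extra vertex of degree 1 for parity.

Depending on the problem, $\mathrm{OPT}$ is the maximum weight of a matching, the distance between fixed vertices $s$ and $t$, or the maximum density. The *density* of a nonempty vertex set $S$ is the weight of the edges inside $S$ divided by $|S|$.

**Definition 1 (Real RAM).** The machine has integer registers of unbounded length and real registers. Both kinds can be addressed through integer registers. A program may contain finitely many real constants. In one step it can do one of the following:

- apply any operation to $O(1)$ integer registers, branch on one, or flip a coin;
- copy a real register, or load an integer or a constant into one;
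- add, subtract or multiply two reals, or divide by a nonzero real;
- write the sign or the floor of a real into an integer register.

Weights and thresholds arrive in real registers. Each operation takes at least one step, and a query is answered before the next operation is revealed.

**Definition 2 (Update and Query Time).** A graph *admits* $(u,q)$, where $u,q\ge1$, if for every choice of rational initial weights (and of $s,t$) there are a program and a number $P$ with the following property. On every fixed sequence of $a$ updates and $a'$ queries, each answer is correct with probability at least $2/3$. The expected number of steps, including preprocessing, is at most $P+au+a'q$.

The program may thus be tailored to the graph, and $P$ is unrestricted.

## 3 From Dynamic Algorithms to Linear Circuits

**Definition 3 (Pattern).** A *pattern* is a list $M_1,\dots,M_k$ of $\ell$-element subsets of $[n]$, where $n\ge2$. A matrix $A\in\{0,1\}^{k\times n}$ *fits* the pattern if each row $A_i$ is zero outside $M_i$.

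**Definition 4 (Realization).** A graph with rational initial weights *realizes $A$ with $U$ updates* if there are

- distinct *marked* edges $e_1,\dots,e_n$,
- rationals $b\ge0$, $\delta>0$, $c_i$ and $\lambda_i\ne0$ for $i\in[k]$, and
- blocks $B_1,\dots,B_k$ of $U$ updates in total, which give rational weights to unmarked edges,

such that the following holds for all $x\in(0,\delta)^n$ and $i\in[k]$. If each $e_j$ has weight $b+x_j$ and the blocks $B_1,\dots,B_i$ have been performed, then
$$\mathrm{OPT}=c_i+\lambda_i\langle A_i,x\rangle .$$

**Theorem 5.** *Every pattern has a fitting matrix $A$ with the following property. If a graph realizes $A$ with $U$ updates and admits $(u,q)$, then*
$$(n+2U)\,u+kq\ \ge\ \frac{k\ell}{1600\log(nk)} .$$

If $\ell<80\log(nk)$, the inequality follows from $q\ge1$. We assume otherwise and put
$$T_0=\left\lfloor \frac{k\ell}{80\log(nk)}\right\rfloor ,\qquad\text{so that } k\le T_0\le nk/80 .$$

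### 3.1 A Hard Matrix

**Definition 6 (Easy Matrix).** For $I\subseteq[k]$, the matrix $A$ is *$(I,T)$-easy* if the following is possible for every $\varepsilon>0$. Start with a list containing the zero vector, the unit vectors of $\mathbb R^n$, and the rows $A_i$ with $i\notin I$. Append at most $T$ vectors, called *gates*, each a real linear combination of two earlier vectors. At the end, every row $A_i$ with $i\in I$ must be within distance $\varepsilon$ of a vector in the list.

**Lemma 7.** *Some fitting matrix is not $(I,T_0)$-easy for any $I$ with $|I|\ge k/6$.*

*Proof.* Write $T=T_0$, and pad every list to exactly $T$ gates. A *wiring* specifies the two predecessors of each gate and, for each $i\in I$, the position of the vector that approximates $A_i$. A list has at most $(nk)^2$ entries, so there are at most $(nk)^{2(2T+k)}\le(nk)^{6T}$ wirings. Since there are finitely many, an easy matrix has one wiring that works for all $\varepsilon$.

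Fix $I$, the rows outside $I$, and a wiring. The approximating vectors are the value of a polynomial map $\Psi:\mathbb R^{2T}\to\mathbb R^D$ at the $2T$ coefficients of the gates. Here $D=|I|n\le nk$, and $\Psi$ has degree at most $T$. The rows in $I$ of an easy matrix form a point of the set
$$Z=\{0,1\}^D\cap\overline{\Psi(\mathbb R^{2T})}.$$

For $z\in Z$, let $\chi_z$ be the multilinear polynomial that is 1 at $z$ and 0 on the rest of $\{0,1\}^D$. The polynomials $\chi_z\circ\Psi$ are linearly independent. Indeed, a combination of the $\chi_z$ that vanishes on the image of $\Psi$ also vanishes on its closure. Evaluating it at $z$ shows that the coefficient of $\chi_z$ is zero. These polynomials have degree at most $DT$ in $2T$ variables, so $|Z|\le(DT+1)^{2T}\le(nk)^{4T}$.

There are at most $2^k\le(nk)^T$ sets $I$. For each $I$ with $|I|\ge k/6$, there are at most $2^{5k\ell/6}$ choices of the other rows. The number of easy fitting matrices is therefore at most
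$$(nk)^{11T}\,2^{5k\ell/6}\le 2^{(11/80+5/6)k\ell}<2^{k\ell}.$$
The right-hand side is the number of fitting matrices. ∎

### 3.2 The Operation Sequence

Fix a matrix $A$ from Lemma 7, a graph that realizes it, and a program as in Definition 2. Let $K$ be the countable field generated by the constants of the program.

The sequence consists of rounds. Each round has its own vector $x\in(0,\delta)^n$. We choose these vectors so that all their coordinates together are algebraically independent over $K$. A round has three parts.

1. Set the weight of $e_j$ to $b+x_j$, for each $j$.
2. For $i=1,\dots,k$, perform $B_i$ and query the threshold $\tau_i=c_i+\lambda_i\langle A_i,x\rangle$.
3. Undo the blocks.

A round has at most $n+2U$ updates and $k$ queries, and every correct answer is "yes". The sequence does not depend on the coin flips.

Fix one round, and let $F$ be the field generated by $K$ and the vectors of earlier rounds. Every real held by the algorithm up to the end of this round lies in $F(x)=F(x_1,\dots,x_n)$.

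Fix the coin flips and consider query $i$. We *replay* it by executing the same instructions, with the same integer values and the same earlier memory, but with an indeterminate $\xi$ in place of $\tau_i$. Every real value of the query becomes a rational function $f(\xi)$ with coefficients in $F(x)$. This function is defined at $\tau_i$, and $f(\tau_i)$ is the value in the actual run. The query is *critical* if some such $f$ is nonconstant and $f(\tau_i)$ is an integer.

**Lemma 8.** *Each query is critical with probability at least $1/3$.*

*Proof.* Suppose query $i$ is not critical. Then every nonconstant value is a non-integer at $\tau_i$, so its sign and floor are constant near $\tau_i$. For all large $p$, the algorithm therefore follows the same instructions and gives the same answer on the threshold $\tau_i-1/p$.

For that threshold the correct answer is "no". So if the query is noncritical and answered correctly, the algorithm errs on $\tau_i-1/p$ for all large $p$. For each $p$, this error has probability at most $1/3$. By Fatou's lemma, the query is noncritical and answered correctly with probability at most $1/3$. It is answered incorrectly with probability at most $1/3$, and the claim follows. ∎

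### 3.3 Differentiating a Run

**Lemma 9.** *Fix the coin flips. If the round takes $T$ steps and $I$ is its set of critical queries, then $A$ is $(I,4T)$-easy.*

*Proof.* By algebraic independence, each $y\in F(x)$ is a unique rational function of $x$ over $F$. It therefore has a gradient $\nabla y\in\mathbb R^n$.

*The main list.* Integers, constants, the weights in the blocks, and values from before the round all have gradient zero. The weight $b+x_j$ has the $j$-th unit vector as its gradient, and $\nabla\tau_i=\lambda_iA_i$. By the sum, product and quotient rules, the gradient of the result of an arithmetic step is a linear combination of the gradients of its two operands. So if all rows of $A$ were available, $T+k$ gates would produce the gradients of all values in the round. It remains to supply each row with $i\in I$ just before it is needed.

*Recovering a critical row.* Let $f$ witness that query $i$ is critical. Write
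$$f(\xi)-f(\tau_i)=(\xi-\tau_i)^\mu h(\xi),$$
where $\mu\ge1$ and the rational function $h$ is finite and nonzero at $\tau_i$.

Let $\xi\ne\tau_i$ be a rational number close to $\tau_i$. Both $\xi$ and the integer $f(\tau_i)$ have gradient zero. Differentiating with respect to $x$, and then with respect to $\xi$, gives
$$\nabla[f(\xi)]=-\mu(\xi-\tau_i)^{\mu-1}h(\xi)\,\lambda_iA_i+(\xi-\tau_i)^\mu\,\nabla[h(\xi)],$$
$$f'(\xi)=\mu(\xi-\tau_i)^{\mu-1}h(\xi)+(\xi-\tau_i)^\mu h'(\xi).$$
The denominator of $h$ does not vanish at $\tau_i$, so $\nabla[h(\xi)]$ and $h'(\xi)$ stay bounded as $\xi\to\tau_i$. Hence
$$-\frac{\nabla[f(\xi)]}{\lambda_if'(\xi)}\ \longrightarrow\ A_i\qquad(\xi\to\tau_i).\tag{1}$$

The replay of the query on the number $\xi$ computes $f(\xi)$ from values that existed before the query, together with values of gradient zero. So the left side of (1) can be obtained from the gradients of those earlier values. This takes one gate per arithmetic step of the query, and one more for the scaling.

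*Combining the two.* Go through the round in order, building the main list. At each $i\in I$, first insert the gates for (1), at a rational point $\xi_i$, and call their result $\tilde A_i$. Then continue the main list with $\tilde A_i$ in place of $A_i$. This uses at most $2(T+k)\le4T$ gates, and it uses no row with index in $I$.

The coefficients of the main list do not depend on the points $\xi_i$. The errors $\varepsilon_i=\|\tilde A_i-A_i\|$ therefore satisfy
$$\varepsilon_i\le\eta_i(\xi_i)+C_i(\xi_i)\max_{i'\in I,\ i'<i}\varepsilon_{i'} .$$
Here $C_i(\xi_i)$ is finite, $\eta_i(\xi_i)\to0$ as $\xi_i\to\tau_i$ by (1), and an empty maximum is zero.

Choose the points in decreasing order of $i$. Given a tolerance $\varepsilon$, choose the last point so that $\eta_i\le\varepsilon/2$. Then proceed to the earlier indices with tolerance $\varepsilon/(2C_i+1)$. By induction, all errors are at most $\varepsilon$. ∎

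*Proof of Theorem 5.* By Lemma 8, $\mathbb E|I|\ge k/3$ in every round. Since $|I|\le k$, we have $|I|\ge k/6$ with probability at least $1/5$. In that event, Lemmas 7 and 9 give $4T\ge T_0+1$. So every round has expected length at least $k\ell/(1600\log(nk))$.

On the other hand, $W$ rounds take at most $P+W((n+2U)u+kq)$ expected steps. Letting $W\to\infty$ proves the theorem. ∎

## 4 Lower Bounds for Dynamic Maximum-Weight Matching

### 4.1 Constant-Degree Graph

**Theorem 10.** *There is a constant $c>0$ such that the following holds. Suppose every subcubic bipartite graph with at most $m$ edges admits $(u,q)$ for maximum-weight matching. If $u\le c\sqrt m/\log m$, then $uq=\Omega(m/\log^2m)$. In all cases, $\max(u,q)=\Omega(\sqrt m/\log m)$.*

**Reduction Graph.** Let $k,n\ge2$ and $A\in\{0,1\}^{k\times n}$. We first allow large degrees and negative weights, and consider only perfect matchings.

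*Column* $j\in[n]$ has left vertices $a_{1,j},\dots,a_{k,j},p'_j$ and right vertices $b_{1,j},\dots,b_{k,j},p_j$. It contains the following edges:

- $a_{i,j}b_{i+1,j}$ for each $i<k$;
- for each $i$, the edge $a_{i,j}b_{1,j}$ if $A_{ij}=1$, and the edge $a_{i,j}p_j$ if $A_{ij}=0$;
- the edge $p'_jb_{1,j}$ and the marked edge $e_j=p_jp'_j$.

The marked edge has weight $x_j\in(0,1/n)$. The other edges inside a column have weight 0.

*Gap* $j$ consists of $k$ *links*. Its $i$-th link is $b_{i,j}a_{i,j+1}$, where column $n+1$ means column 1. In the gaps $j<n$, link $i$ has weight $i$. In gap $n$, all links initially have weight $\Gamma=nk^2$. Block $B_h$ changes the weight of link $h$ in gap $n$ to $-\Gamma$.

**Matchings in the Graph.**

**Lemma 11.** *After $B_1,\dots,B_h$, the maximum weight of a perfect matching is*
$$\Gamma(k-h)+(n-1)\sum_{i=h+1}^k i+\langle A_h,x\rangle.$$

*Proof.* First consider perfect matchings that use exactly the links $h+1,\dots,k$ in every gap. In column $j$, each $b_{i,j}$ with $2\le i\le h$ must be matched to $a_{i-1,j}$. This leaves $a_{h,j}$, $b_{1,j}$, $p_j$ and $p'_j$. If $A_{hj}=1$, they can only be matched by $a_{h,j}b_{1,j}$ and $e_j$. If $A_{hj}=0$, they can only be matched by $a_{h,j}p_j$ and $p'_jb_{1,j}$. So there is exactly one such matching, and it has the stated weight.

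A perfect matching that uses a different set of links in gap $n$ gains at most $\Gamma(k-h)-\Gamma$ there. All edges outside gap $n$ together weigh less than $\Gamma$, so this matching is lighter.

Now suppose a perfect matching uses the links $h+1,\dots,k$ in gap $n$. Each column has equally many left and right vertices, so the matching uses the same number $k-h$ of links in every gap. If in some gap these are not the $k-h$ heaviest, it loses at least $1>\sum_jx_j$ and is again lighter. ∎

To make the graph subcubic, we use path gadgets as in [HPS22]. Replace each vertex of degree $d>3$ by a path $v_1v'_1v_2\cdots v'_{d-1}v_d$ of weight-0 edges, and attach one original edge to each $v_i$. In a perfect matching, exactly one $v_i$ is matched outside the path, and this choice determines the matching on the path. So perfect matchings correspond bijectively, with equal weights. The graph remains bipartite.

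Finally, the absolute values of the weights always sum to at most $Q=(k+1)\Gamma$. Add $3Q$ to every weight. All weights become positive, and every maximum-weight matching is now perfect. We obtain a subcubic bipartite graph with $O(kn)$ edges that realizes $A$ with $k$ updates.

**Complexity of the Reduction.**

*Proof of Theorem 10.* Suppose the construction has at most $Ckn$ edges, with $C\ge1$. Put $k=\lceil16000\,u\log m\rceil$ and $n=\lfloor m/(Ck)\rfloor$. If $c$ is small enough, then $n\ge k$.

Apply Theorem 5 to the pattern with $M_i=[n]$ for all $i$. Since $U\le2k\le2n$,
$$5nu+kq\ge\frac{kn}{1600\log m}.$$
The term $5nu$ is at most half of the right-hand side. Hence $q\ge n/(3200\log m)=\Omega(m/(u\log^2m))$. ∎

### 4.2 Expander and Power-law Graphs

With weights, these two families can be handled by padding.

**Lemma 12.** *Let $H$ be a subcubic graph with $m$ edges and no isolated vertices. Then $H$ is a subgraph of a graph with $O(m)$ edges, constant degree and constant expansion. For every fixed $\beta>2$ and large $m$, it is also a subgraph of a power-law graph with exponent $\beta$ and $O(m)$ edges.*

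*Proof.* For the first claim, take the union of $H$ with a 3-regular expander on $O(m)$ vertices that include those of $H$.

For the second, take the power-law degree sequence with $e^\alpha=4\cdot3^\beta m$. Its sum is $O(m)$. It contains at least $4m$ copies of each of the degrees 1, 2 and 3, while $H$ has at most $2m$ vertices. Remove the degrees of $H$ from the sequence, and append a 1 if the remaining sum is odd.

The remaining sequence has $\Theta(m)$ positive terms, and its maximum is $\Delta=o(\sqrt m)$. The $j$-th Erdős–Gallai inequality holds for $j>\Delta$ because $j\Delta\le j(j-1)$. It holds for $j\le\Delta$ because $\Delta^2=o(m)$. So some graph has this degree sequence, and we take its disjoint union with $H$. ∎

Giving the new edges weight 0 leaves the optimum unchanged. Thus Theorem 10 also holds for constant-degree expanders and for power-law graphs.

## 5 Lower Bounds for Dynamic $(s,t)$-Shortest Path

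Realizations for distances pass from a minor to the host graph.

**Lemma 13.** *If $H$ realizes $A$ for $(s,t)$-distance with $U$ updates and $H$ is a minor of $G$, then so does $G$, for suitable weights and terminals.*

*Proof.* Give weight 0 to a spanning tree of each branch set. Represent each edge of $H$ by one edge of $G$, and choose the terminals in the branch sets of $s$ and $t$. Give every other edge a rational weight larger than all distances $c_i+\lambda_i\langle A_i,x\rangle$. ∎

### 5.1 Constant-Degree Graph

**Theorem 14.** *There is a constant $c>0$ such that the following holds. Suppose every subcubic graph with at most $m$ edges admits $(u,q)$ for $(s,t)$-distance. If $u\le cm^{1/3}/\log^4m$, then $u^2q=\Omega(m/\log^8m)$. In all cases, $\max(u,q)=\Omega(m^{1/3}/\log^4m)$.*

**Reduction Graph.** Let $r=2^d$ with $d\ge1$, and put $Y=(d+1)r$ and $\Lambda=r^3$. A *strip* has terminals $s,t$ and the following vertices, where $y$ is called the *height*:

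- $a_{j,y}$ for $0\le j\le r$ and $0\le y<Y$;
- $a'_{j,y}$ for $0\le j<r$ and $0\le y<Y$;
- $b_{j,y}$ for $0\le j<r$ and $0\le y<Y+r$.

It has four kinds of edges.

- The *marked edges* are the edges $a_{j,y}a'_{j,y}$. Their weights are positive and sum to less than 1.
- For $0\le j<r$, $0\le y<Y$ and $0\le\sigma<r$, the *step edge* $(j,y,\sigma)$ has weight $\Lambda+\sigma^2$. It joins $b_{j,y+\sigma}$ to one of $a_{j,y}$ and $a'_{j,y}$. The matrix $A$ will decide which.
- For $0\le j<r$ and $0\le z\le d$, the *shift* $W_{j,z}$ is the matching formed by the edges $b_{j,y+zr}\,a_{j+1,y}$, for all $y$ such that both ends exist.
- The *terminal edges* are $sa_{0,y}$ and $a_{r,y}t$, for all $y$.

Shift edges and terminal edges are either *open*, with weight 0, or *closed*, with weight $(r+1)\Lambda$.

The rows of $A$ are indexed by pairs $(\theta,o)\in\{0,\dots,r-1\}^2$, a slope and an offset. Write $\theta=\sum_{g<d}\theta_g2^g$ in binary, and define
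$$y_j=o+\sum_{g<d}\theta_g\,(j2^g\bmod r),\qquad z_j=\bigl|\{g:\theta_g=1\text{ and } r\mid (j+1)2^g\}\bigr| .$$
Then $0\le y_j<Y$, $y_0=y_r=o$, and
$$y_{j+1}=y_j+\theta-rz_j .\tag{2}$$
Summing (2) over $j$ gives $\sum_{j<r}z_j=\theta$.

In *configuration* $(\theta,o)$, the shifts $W_{j,z_j}$ and the two terminal edges at height $o$ are open. All other shift and terminal edges are closed.

The pattern assigns to row $(\theta,o)$ the $r$ marked edges at the positions $(j,y_j)$ with $j<r$. Given a fitting matrix $A$, attach the step edge $(j,y_j,\theta)$ to $a'_{j,y_j}$ if this row has a 1 at that position. Attach every remaining step edge $(j,y,\sigma)$ to $a_{j,y}$. These choices never conflict, because $j$, $y_j$ and $\theta$ determine $o$.

**Distances in the Graph.**

**Lemma 15.** *In configuration $(\theta,o)$, we have $\operatorname{dist}(s,t)=r(\Lambda+\theta^2)+\langle A_{(\theta,o)},x\rangle$.*

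*Proof.* By (2), there is a path through $a_{0,y_0},\dots,a_{r,y_r}$ that uses the step edges $(j,y_j,\theta)$ and no closed edge. It uses the marked edge at $(j,y_j)$ exactly when the row has a 1 there. So it has the stated length, which is less than $(r+1)\Lambda$.

A shortest path therefore has no closed edge and at most $r$ step edges. For each $j$, the step edges with first index $j$ separate $s$ from $t$. So the path uses exactly one of them for each $j$, in increasing order of $j$. Let their slopes be $\sigma_0,\dots,\sigma_{r-1}$.

Between consecutive step edges, the path must use an edge of the open shift. It starts and ends at height $o$, so $\sum_j\sigma_j=r\sum_jz_j=r\theta$. Its step edges thus have total weight
$$r\Lambda+\sum_j\sigma_j^2=r(\Lambda+\theta^2)+\sum_j(\sigma_j-\theta)^2 .$$
The marked weights sum to less than 1, so every $\sigma_j$ must equal $\theta$. This is the path described above. ∎

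**Complexity of the Reduction.**

*Proof of Theorem 14.* Start in configuration $(0,0)$ and visit all configurations in lexicographic order. The terminal edges need at most four updates per row.

The shifts depend only on $\theta$. As $\theta$ counts from 0 to $r-1$, bit $g$ flips fewer than $r/2^g$ times, and each flip affects $z_j$ for $2^g$ indices $j$. So the numbers $z_j$ change at most $dr$ times in total. Each change costs at most $2Y$ updates. One strip therefore needs $O(d^2r^2)$ updates and has $O(dr^3)$ edges.

Connect $\kappa$ strips in series, identifying the terminal $t$ of each with the terminal $s$ of the next. Each strip has its own marked edges and its own columns of $A$, and all strips are kept in the same configuration. Distances add, so we can realize every matrix that fits a pattern with
$$k=r^2,\qquad \ell=\kappa r,\qquad n+2U\le C\kappa d^2r^2,$$
for a constant $C$. Replacing vertices by paths gives a subcubic graph with $O(\kappa dr^3)$ edges that has this graph as a minor. By Lemma 13 it realizes the same matrix.

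Let $r$ be the least power of two with $r\ge6400\,Cu\log^3m$. If $c$ is small enough, then $d\le\log m$, and we can choose an integer $\kappa=\Theta(m/(dr^3))$ with $\kappa\ge1$ so that there are at most $m$ edges. As $nk\le m^2$, Theorem 5 gives
$$C\kappa d^2r^2u+r^2q\ge\frac{\kappa r^3}{3200\log m}.$$
The first term is at most half of the right-hand side. Hence
$$q=\Omega\Bigl(\frac{\kappa r}{\log m}\Bigr)=\Omega\Bigl(\frac{m}{r^2\log^2m}\Bigr)=\Omega\Bigl(\frac m{u^2\log^8m}\Bigr).\qquad∎$$

### 5.2 Planar Graph

**Theorem 16.** *For every $r\ge2$ there is a planar graph $H_r$ with $O(r^6)$ vertices such that the following holds. If a graph has $H_r$ as a minor and admits $(u,q)$ for $(s,t)$-distance, then $u+q=\Omega(r/\log r)$.*

**Reduction Graph.** Use coordinates $(X,Y)$ in the plane. Draw the $r^3$ lines $Y=\theta X+o$, for integers $0\le\theta<r$ and $0\le o<r^2$, within $0\le X\le r+1$. The points of these lines with $X\in\{1,\dots,r\}$ are *marked*. Each line has $r$ marked points, and there are at most $2r^3$ in total. The lines index the rows of $A$, and the marked points index its columns. The pattern is given by incidence.

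Place a vertex at every endpoint, crossing and marked point. A segment of slope $\sigma$ and horizontal extent $\Delta$ between consecutive vertices has weight $\Delta(r^2+\sigma^2)$. All $X$-coordinates of vertices are rationals with denominator less than $r$, so $\Delta\ge1/r^2$.

Join $s$ to all left endpoints and $t$ to all right endpoints. To query a line, give weight 0 to the two edges that join its endpoints to $s$ and $t$, and a prohibitive weight to all other edges at $s$ and $t$. This takes at most four updates per row.

Let $\eta=1/(5r^4)$. Replace each marked point by a *wheel*, built as follows.

- Its rim is a cycle $\beta_0,\dots,\beta_{r-1},\alpha_0,\dots,\alpha_{r-1}$ with edges of weight $4\eta$.
- The line of slope $\sigma$ through the point, if there is one, arrives from the left at $\alpha_\sigma$ and leaves to the right from $\beta_\sigma$.
- Two hubs $h,h'$ are joined by the marked edge, of weight $x_j\in(0,\eta)$.
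- If $A$ has a 1 for this point and the line of slope $\sigma$, we add the spokes $\alpha_\sigma h$ and $\beta_\sigma h'$, each of weight $(2r-1)\eta$.

The order on the rim agrees with the order of the segments around the point. The neighbours of the two hubs lie on two disjoint arcs of the rim. So the graph is planar, and it has $O(r^6)$ vertices.

**Distances in the Graph.**

**Lemma 17.** *When line $i$ is queried, $\operatorname{dist}(s,t)=c_i+\langle A_i,x\rangle$ for a rational $c_i$ that does not depend on $x$.*

*Proof.* Let $\theta$ be the slope of the line. Inside a wheel, the distance from $\alpha_\theta$ to $\beta_\theta$ along the rim is $4r\eta$. A path that uses a hub and a rim edge has length at least $(4r+2)\eta$. A path without rim edges exists exactly when the entry of $A$ is 1, and it has length $(4r-2)\eta+x_j$. So the distance is $(4r-2)\eta+x_j$ if the entry is 1, and $4r\eta$ otherwise. The $r$ wheels of the line add at most $4r^2\eta<1/r^2$ to its length.

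Now contract the wheels, and consider the potential $\pi(X,Y)=(r^2-\theta^2)X+2\theta Y$. Traverse a segment of slope $\sigma$, and subtract the increase of $\pi$ from its weight. Going right, the result is $\Delta(\sigma-\theta)^2$. Going left, it is $\Delta(2r^2+\sigma^2-\theta^2+2\theta\sigma)\ge\Delta$.

Hence every walk between the endpoints of line $i$, other than the line itself, is longer than the line by at least $1/r^2$. A shortest path therefore follows the line, and it crosses each of its wheels from $\alpha_\theta$ to $\beta_\theta$. Summing the distances in the wheels proves the lemma. ∎

**Complexity of the Reduction.**

*Proof of Theorem 16.* The pattern has $k=r^3$, $\ell=r$ and $n\le2r^3$, and we use $U\le4r^3$ updates. Let $H_r$ be the graph built from the matrix of Theorem 5. By Lemma 13 and Theorem 5,
$$10r^3u+r^3q\ge\frac{r^4}{1600\log(2r^6)}.\qquad∎$$

### 5.3 Expanders and Arbitrary Graphs

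By Lemmas 12 and 13, Theorem 14 also holds for power-law graphs. For expanders and for arbitrary graphs we use three known results on minors.

- For fixed $\Delta$ and $h>0$, every $N$-vertex graph with maximum degree at most $\Delta$ and expansion at least $h$ contains, as a minor, every graph with at most $c_{\Delta,h}N/\log N$ vertices and edges, where $c_{\Delta,h}>0$ [CN19].
- There is a function $f(g)=O(g^9\operatorname{polylog}g)$ such that every graph of treewidth at least $f(g)$ has the $g\times g$ grid as a minor [CT21].
- Every planar graph with $N$ vertices is a minor of a square grid of side $O(N)$ [RST94].

**Theorem 18.** *Let $G$ be a graph with $N$ vertices and treewidth $w\ge1$, and consider $(s,t)$-distance.*

1. *If $G$ admits $(u,q)$, then $u+q=\Omega(w^{1/55})$.*
2. *$G$ admits $(O(w^3\log N),O(1))$.*
3. *If $G$ has constant degree and constant expansion and admits $(u,q)$, then the conclusions of Theorem 14 hold with $m=\Theta(N/\log N)$.*

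*Proof.* By the last two results above, $G$ has $H_r$ as a minor for some $r\ge w^{1/54}/\operatorname{polylog}w$, once $w$ is large enough. Theorem 16 then gives part 1.

For part 3, the graph in the proof of Theorem 14, with $m=\Theta(N/\log N)$, is a minor of $G$. By Lemma 13, that proof applies to $G$.

Part 2 is standard (see [CZ00, ACD+16]). Take a rooted binary tree decomposition of width $O(w)$ and depth $O(\log N)$ [BH98]. Add $s$ and $t$ to every bag, and assign each edge to one bag that contains both its ends. Each node stores the distances between the vertices of its bag, using only edges assigned within its subtree. The Floyd–Warshall algorithm computes this table in $O(w^3)$ steps from the node's own edges and the tables of its children. An update changes only the tables on one path to the root, and the root stores $\operatorname{dist}(s,t)$. ∎

## 6 Lower Bounds for Dynamic Densest Subgraph

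**Theorem 19.** *The conclusions of Theorem 10 hold for densest subgraph on subcubic graphs. They also hold on constant-degree expanders and on power-law graphs.*

**Reduction Graph.** Let $A\in\{0,1\}^{k\times n}$. We describe a digraph, and the reduction graph is its underlying undirected graph.

- For each $i\in[k]$ there is a path $a_{i,1}\to\dots\to a_{i,n}$, followed by an arc into a directed triangle of its own.
- For each $j\in[n]$ there is a path $b_{1,j}\to\dots\to b_{k,j}$, followed by an arc into a directed triangle $C_j$ of its own.
- If $A_{ij}=1$, there is an arc $a_{i,j}\to b_{i,j}$.

The graph is subcubic and has $N=O(kn)$ vertices. Every vertex has out-degree 1 or 2. The *base weight* of an arc is the reciprocal of the out-degree of its tail.

One arc of $C_j$ is marked and carries a *bonus* $x_j\in(0,1/(4nN))$ on top of its base weight. Block $B_i$ puts a bonus of $1/4$ on the first arc of the $i$-th row path, and removes the bonus placed by $B_{i-1}$. This takes at most $2k$ updates in total.

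**Densest Subgraphs in the Graph.** Let $S_i$ be the set of vertices reachable from $a_{i,1}$. It contains $C_j$ if $A_{ij}=1$, and is disjoint from $C_j$ otherwise.

**Lemma 20.** *After $B_1,\dots,B_i$, we have $\mathrm{OPT}=1+\bigl(\tfrac14+\langle A_i,x\rangle\bigr)/|S_i|$.*

*Proof.* Put $\epsilon=\sum_jx_j<1/(4N)$. The base weights of the arcs out of each vertex sum to 1. So the weight inside a set $S$ equals $|S|$, minus the base weight of the arcs leaving $S$, plus the bonuses inside $S$.

No arc leaves $S_i$, so $S_i$ has the stated density, which is at least $1+1/(4|S_i|)$. Every other nonempty set $S$ falls into one of three cases.

- Some arc leaves $S$. This costs at least $1/2>1/4+\epsilon$, so the density is less than 1.
- No arc leaves $S$, and $a_{i,1}\notin S$. The density is at most $1+\epsilon<1+1/(4|S_i|)$.
- No arc leaves $S$, and $a_{i,1}\in S$. Then $S\supsetneq S_i$, so the density is at most $1+(1/4+\epsilon)/(|S_i|+1)$. This is less than $1+1/(4|S_i|)$, because $\epsilon|S_i|<1/4$. ∎

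**Complexity of the Reduction.**

*Proof of Theorem 19.* By Lemma 20, a subcubic graph with $O(kn)$ edges realizes $A$ with $U\le2k$ updates and $\lambda_i=1/|S_i|$. The calculation in the proof of Theorem 10 applies unchanged. Adding vertices and weight-0 edges does not change the maximum density, so Lemma 12 gives the other two families. ∎

## A Related Work

*Algebraic problems.* The closest unconditional results are those of Frandsen, Hansen and Miltersen [FHM01]. They prove polynomial lower bounds for maintaining matrix products, determinants and convolutions, in models that include algebraic computation trees. There the maintained function is itself algebraic, and queries return field elements. Our problems are combinatorial optimization problems, and our queries return one bit.

*Restricted algorithms.* Polynomial bounds are known for non-adaptive data structures [BL15], and for oblivious range searching in the group model with bounded coefficients [Lar14]. For static shortest paths there are bounds for algorithms that only compare paths [KKP93] or use relaxations and simple tests [AHS+24]. We place no restriction on adaptivity, on coefficients, or on which expressions are compared.

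*Conditional bounds for graph families.* Besides [HPS22], conditional bounds are known for planar graphs [AD16], for expanders [AW24], and for weight updates in a fixed network [HPS21]. They apply to unweighted graphs or to small integer weights, so our results do not subsume them.

## B Lower Bounds for Integer Weights

**Theorem 21.** *Consider algorithms that never take floors and whose queries return $\mathrm{OPT}$ in a real register. For these, all the lower bounds above hold even if the guarantees of Definition 2 are required only for integer weights of $O(m)$ bits.*

*Proof.* We reprove Theorem 5 for such inputs, with the same matrix $A$ and the same $T_0$. Put $L=4T_0+5$. Scale all weights so that the fixed weights of the realization are integers and $\delta>2^L$. In our constructions $T_0=O(m)$, and the fixed weights are polynomially bounded rationals with a common denominator of $O(m)$ bits. So all weights now have $O(m)$ bits. In each round, draw $x$ independently and uniformly from $\{1,\dots,2^L\}^n$.

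Fix the coin flips and the earlier rounds. The control flow depends on $x$ only through signs, so the first $T_0$ steps of the round follow one of at most $3^{T_0}$ instruction sequences. Along each sequence, every answer is a quotient of polynomials in $x$ of degree at most $2^{T_0}$.

Suppose such a quotient, for query $i$, is not identically equal to $c_i+\lambda_i\langle A_i,x\rangle$. By the Schwartz–Zippel lemma, the two agree with probability at most $(2^{T_0}+1)/2^L$. We have $k\,3^{T_0}(2^{T_0}+1)/2^L<1/10$. So with probability at least $9/10$, every correct answer given in the first $T_0$ steps comes from an identity of rational functions.

Let $I$ be the set of correctly answered queries. Since $\mathbb E|I|\ge2k/3$, we have $|I|\ge k/6$ with probability at least $3/5$. Both events hold with probability at least $1/2$.

Suppose they do, and the round takes $T\le T_0$ steps. Differentiating its steps at $x$, as in the main list of Lemma 9, produces every row $A_i$ with $i\in I$ exactly. This uses at most $T+k\le2T$ gates, so Lemma 7 gives $2T>T_0$. Each round therefore has expected length at least $T_0/4\ge k\ell/(640\log(nk))$. Letting the number of rounds grow finishes the proof as before. ∎
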